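# Sharp Stacking Threshold and Antiscarring in Disordered Quantum Wells

Claude

*Autonomous unpublished manuscript*

**Abstract.** The eigenstate stacking theorem says that eigenstates summed over an energy window wider than $\hbar/T_{\min}$ are uniform, so that scars must be offset by antiscars. We find the true scale of this compensation in the power-law well with random Gaussian bumps for which the theorem was proposed. In the $r^5$ well at high energy $E$, the stack is uniform on every regular invariant torus once the window exceeds $E^{-2/15}$, whereas $\hbar/T_{\min}$ grows as $E^{3/10}$. The exponent is sharp. With probability tending to one, exact eigenstates lie almost entirely on a single pentagram orbit, in a tube of width $E^{1/15+o(1)}$, and they destroy the uniformity of narrower stacks. Just above the threshold, the other eigenstates form an antiscar that mirrors the scar with an error smaller than the weight of one state.

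## I. Introduction

A periodic orbit (PO) occupies no volume in phase space, yet it can dominate an eigenstate. Such an enhancement is a quantum scar [1], and the accompanying depletion of other states is an antiscar [2]. Especially strong scars appear when local bumps perturb an integrable well. These variational scars were found numerically and explained by degenerate perturbation theory [3], and they remain under numerical study [4].

Keski-Rahkonen, Graf and Heller [5] connected scars and antiscars through their stacking theorem. By a short-time argument, a sum of eigenstates over a window $\Delta\gtrsim\hbar/T_{\min}$ is uniform in phase space, where $T_{\min}$ is the shortest classical period. They displayed the resulting antiscar numerically in an $r^5$ well. Lu *et al.* [6] extended the argument to general probes and to a spinor condensate, with the same condition on the window. Rigorous coherent-state asymptotics on this energy scale are due to Paul and Uribe [7].

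A short-time argument cannot tell how close in energy the compensating states are. Nor does it show that the scars, on which antiscarring depends, survive at high energy. We settle both questions for the Hamiltonian of Ref. [5]. If $R$ is the classical radius of the well, the compensation takes place within a window $R^{-2/3+o(1)}$, and this exponent cannot be improved. The window shrinks with energy, while $\hbar/T_{\min}$ grows. We know of no earlier proof of this threshold, or of variational scars as exact eigenstates of this model.

Several of our tools have precedents. The reduction of a resonance to a Schrödinger equation in one angle appears in Ref. [8], and the band-edge scaling of one-dimensional white noise is classical [9]. Black, Drogin and Hernández used matrix concentration to compare spectral projections of weakly disordered and free lattice operators (see Ref. [10]). Varying a parameter to pass from quasimodes to eigenstates is Hassell's idea [11], applied to KAM tori in Ref. [12]. Lemma 2 is in the spirit of Chatterjee's coupling method [13].

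Section II sets up the model, and Sec. III proves that it has exact scars. Section IV proves the stacking theorem and derives the antiscars. Section V summarizes the results and their limits.

## II. Perturbed Quantum Well

With $\hbar$ and the mass equal to one, the Hamiltonian in the plane is
$$
H=H_0+V,\qquad H_0=-\tfrac12\nabla^2+\tfrac12|x|^d,\qquad V=\sum_i g(x-x_i),\qquad g(x)=Ae^{-|x|^2/2\sigma^2}.
$$
The $x_i$ form a Poisson process of density $\nu$. The parameters $A,\sigma,\nu>0$ and $d\ge5$ are arbitrary but fixed; Ref. [5] has $d=5$. The mean potential is $V_0=\nu\int g$, the angular momentum is $L$, and $(E_k,\psi_k)$ are orthonormal eigenpairs of $H$. For large $R$ put
$$
E=\tfrac12R^d,\qquad h=R^{-1-d/2}\le R^{-7/2},\qquad \omega=R^{d/2-1}\ge R^{3/2},\qquad h\omega=R^{-2}.
$$
Here $h$ is the effective Planck constant after the scaling $x=Ry$, and $\omega$ is the order of $\hbar/T_{\min}$.

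We fix $0<\varepsilon\le1/20$. The symbol $\lesssim$ hides a constant times a power of $\log R$, and $\asymp$ hides constants only. A quantity is *negligible*, written $O(R^{-\infty})$, if it is $O(R^{-q})$ for every $q$. An event has *overwhelming probability* if its complement has negligible probability. Constants $c,C>0$ may change from line to line.

**Truncation.** With overwhelming probability, every unit square at $x$ contains at most $\log(R+|x|)$ bumps. Choose a smooth radial cutoff $0\le\chi\le1$, equal to 1 for $|x|\le2R$ and 0 for $|x|\ge3R$. Put $\tilde V=\chi(V-V_0)$ and $H_R=H_0+V_0+\tilde V$. Then $|\partial^\alpha\tilde V|\lesssim1$ for every $\alpha$.

Both $H$ and $H_R$ are at least $H_0$, so they have $O(h^{-2})$ levels below $R^d$. By Agmon estimates [14], these eigenfunctions are negligible outside $|x|=2R$. The same holds for compressions of $H_R$ to intervals of $L$. Thus $H$ and $H_R$ are interchangeable up to negligible errors.

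The $q$-fold commutator of $L$ with $\tilde V$ has norm $\lesssim R^q$. Hence $\tilde V$ is *banded*: its block between an interval of $L$ and the values at distance at least $s$ has norm $\lesssim(R/s)^q$ for every $q$.

**The clean well.** Let $|n,m\rangle$ be the joint eigenstates of $H_0$ and $L$. Let $p(I,\ell)$ be the scaled classical Hamiltonian in terms of the radial action and the angular momentum, and let $\ell_c$ belong to the circular orbit at $p=\frac12$. The following facts hold uniformly for energies $E(1+o(1))$ and for $hm$ in a compact subset of $(0,\ell_c)$.

First, the Bohr–Sommerfeld rule gives [15]
$$
E_{nm}=R^d\,p\big(h(n+\tfrac12),hm\big)+O(R^{-2}).\tag{1}
$$
Write the curve $p=\frac12$ as $I=\iota(\ell)$. Then $-\iota'$ is the ratio of the angular to the radial frequency. It runs from $1/2$ to $(d+2)^{-1/2}$, and its derivative never vanishes, by the monotonicity theorem for the apsidal angle [16]. Therefore $\iota''>0$.

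Second, let $r_\pm<1$ be the scaled turning radii and $r=|x|/R$. The uniform Airy approximation [15] gives
$$
|\langle x|n,m\rangle|^2\le CR^{-2}\sum_\pm\big(|r-r_\pm|+h^{2/3}\big)^{-1/2},
$$
with exponential decay away from the allowed annulus. For $q_{nm}(x)=\langle n,m|g(\cdot-x)|n,m\rangle$ it follows that
$$
\sup q_{nm}\lesssim R^{-3/2},\qquad \int q_{nm}^2\,dx\lesssim R^{-2}.\tag{2}
$$

**Resonant sets.** Fix coprime $a,b$ with $(d+2)^{-1/2}<a/b<1/2$. The pentagram is $a/b=2/5$. Let $(I_*,\ell_*)$ be the torus with this frequency ratio. Its POs, in unscaled coordinates, are the rotated copies $\Gamma_\phi$ of one curve, where $\phi\in\mathbb T=\mathbb R/(2\pi/b)\mathbb Z$. We write $\overline U(\phi)$ for the time average of a function $U$ over $\Gamma_\phi$.

Each large integer $J$ determines $R$ through $h(J+b/2)=bI_*+a\ell_*$. Put $m_*=\ell_*/h$ and $M=R^{11/10}$. The line $bn+am=J$ is tangent to the convex energy curve. Expanding Eq. (1) for $|m-m_*|\le2M$ gives
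$$
E_{nm}=E-\kappa(m-m_*)^2+O(R^{-2})\quad\text{if }bn+am=J,\qquad |E_{nm}-E|\ge c\omega\quad\text{otherwise},\tag{3}
$$
where $\kappa\asymp R^{-2}$ is positive.

The resonant set $\mathcal R$ consists of the states on this line with $|m-m_*|\le M$. We denote them by $|m\rangle$ and their projector by $P$. Their labels $m$ lie in one residue class modulo $b$. As a scarmometer we use
$$
|\phi\rangle=\sqrt{b/2\pi}\sum_{m\in\mathcal R}e^{-im\phi}|m\rangle .
$$
These probes are rotated copies of each other. The *profile* $v(\phi)=\langle\phi|\psi\rangle$ of a state satisfies $\int_{\mathbb T}|v|^2=\|P\psi\|^2$. The next lemma shows that $|v|^2$ is its distribution over the orientations of the PO.

> **Lemma 1.** For a suitable choice of the phases of the $|m\rangle$, every real $U(x)$ with $|\partial^\alpha U|\lesssim1$ for all $\alpha$ satisfies
> $$\Big|\langle P\psi|U|P\psi\rangle-\int_{\mathbb T}\overline U\,|v|^2\Big|\le R^{-4/3}\|P\psi\|^2 .$$

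*Proof.* We use the quantum action–angle theorem [17]. Near a regular torus, a microlocally unitary Fourier integral operator quantizes the action–angle map and sends the joint eigenfunctions to $e^{i(n\vartheta_1+m\vartheta_2)}$, up to phases and errors $O(h^\infty)$. Limited smoothness at the origin is irrelevant, since these states are exponentially small there.

Each derivative of $U(Ry)$ costs a factor $R\le h^{-2/7}$. Egorov's theorem for this symbol class [18] therefore conjugates $U$ to the operator with the transported symbol, with an error $\lesssim hR^2$ in norm.

Now freeze the actions at $(I_*,\ell_*)$. The symbol changes by $(I-I_*)b_1+(\ell-\ell_*)b_2$, where $b_1,b_2$ quantize to operators of norm $\lesssim R$. On $\mathcal R$ this costs $\lesssim RhM\le R^{-7/5}$.

What remains is a multiplication operator on the torus. On $\mathcal R$ the plane waves equal $e^{iJ\vartheta_1/b}e^{im\phi}$, where $\phi=\vartheta_2-(a/b)\vartheta_1$ is constant along each PO. So only $\overline U$ contributes. ∎

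Equation (3) and Lemma 1 give
$$
P(H_R-E)P=PKP+O(R^{-4/3}),\qquad K=-\kappa(-i\partial_\phi-m_*)^2+W(\phi),\qquad W=\overline V.\tag{4}
$$
Here $K$ acts on the span of all $e^{im\phi}$ with $m$ in the residue class.

Equation (4) suggests the exponents. Confinement to an arc of length $\delta$ costs an energy $(R\delta)^{-2}$, while the mean of $W$ on that arc fluctuates by $(R^2\delta)^{-1/2}$. The two balance at $\delta=R^{-2/3}$, where both equal $R^{-2/3}$.

**Concentration.** We use the matrix Bernstein inequality [19], applied to small cells of the Poisson process. Let $B_x$ be Hermitian matrices of dimension at most $R^C$. Then, with overwhelming probability,
$$
\Big\|\sum_iB_{x_i}-\nu\int B_x\,dx\Big\|\lesssim\Big\|\nu\int B_x^2\,dx\Big\|^{1/2}+\sup_x\|B_x\|.\tag{5}
$$

## III. Variational Scars

Put $\delta=R^{-2/3+\varepsilon}$ and $w=R^{1/3+2\varepsilon}$. Let $\mu$ be the largest eigenvalue of $K$, so that $|\mu|\lesssim1$, and put $e_*=E+\mu$.

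> **Theorem 1 (exact scars).** For all large $J$, with probability at least $1-R^{-\varepsilon/3}$, there are an orientation $\phi_*$ and a nonempty set $\mathcal S$ of eigenstates of $H$ with $|E_k-e_*|\le CR^{-4/3}$ such that:
>
> (i) each $\psi_k$ in $\mathcal S$ has probability at least $1-R^{-c}$ within distance $w$ of the single orbit $\Gamma_{\phi_*}$;
>
> (ii) $\sum_{k\in\mathcal S}\|P\psi_k\|^2\ge1-R^{-c}$;
>
> (iii) with $\mathcal I=\{|\phi-\phi_*|\le4\delta\}$, every eigenstate with $|E_k-e_*|\le R^{-2/3-2\varepsilon}$ satisfies
> $$\int_{\mathbb T\setminus\mathcal I}|\langle\phi|\psi_k\rangle|^2d\phi\le CR^{-\varepsilon}\|P\psi_k\|^2+O(R^{-\infty}).$$

The failure probabilities are summable with weight $1/J$. By Kronecker's lemma, almost every bump configuration therefore has these scars for a set of $J$ of density one.

The proof first selects the orientation, then constructs an accurate quasimode, and finally excludes mixing with unrelated states of nearly the same energy.

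### A. Selection of the orientation

Put $\eta=R^{-2/3-\varepsilon}$. Choose equally spaced points $\phi_j$ with spacing between $\delta/2$ and $\delta$, and let $\mathcal I_j(r)=\{|\phi-\phi_j|\le r\}$.

> **Lemma 2.** Except on an event of probability $\lesssim R^{-\varepsilon/2}$, one of the $\phi_j$, called $\phi_*$, satisfies for all $v$
> $$\int_{\mathbb T\setminus\mathcal I}|v|^2\le\eta^{-1}\langle v|\mu-K|v\rangle+CR^{-\varepsilon}\|v\|^2 .$$

*Proof.* Let $\lambda_j^{\rm in}$ be the supremum of $\langle K\rangle$ over states supported in $\mathcal I_j(\delta)$. Let $\lambda_j^{\rm out}$ be the supremum over states supported outside $\mathcal I_j(3\delta)$. Put $\Lambda_j=\lambda_j^{\rm in}-\lambda_j^{\rm out}$.

If $|\phi_j-\phi_l|>4\delta$, then $\Lambda_j$ and $\Lambda_l$ cannot both be positive. Hence
$$
\sum_j\mathbb P(\Lambda_j>0)\le C.\tag{6}
$$

We next show that $|\Lambda_j|\le\eta$ is unlikely. Take a fixed piece of one outgoing leg of the orbit, away from the turning radii. Let $S_j$ be the region it sweeps as $\phi$ ranges over $\mathcal I_j(2\delta)$. Its area is $|S_j|\asymp R^2\delta$.

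Add independent Poisson bumps of density $\nu s$ in $S_j$, where $s=C_1\eta$. On $\mathcal I_j(\delta)$, the mean increase of $W$ is at least $cs$. Outside $\mathcal I_j(3\delta)$ it is $O(s\delta)$, because those orbits approach $S_j$ only along incoming legs, which cross it transversally.

One bump changes $W$ by at most $C/R$. By the scalar case of Eq. (5), applied on a fine net of $\phi$, the fluctuation of the increase is $\lesssim(s/R)^{1/2}=o(s)$ everywhere. For large $C_1$, the addition therefore raises $\Lambda_j$ by more than $2\eta$ with overwhelming probability.

Repeat the addition $N=\lfloor R^{\varepsilon/2}/\log^2R\rfloor$ times, and let $\mathbb P_i$ be the law after $i$ steps. Along this sequence $|\Lambda_j|\le\eta$ occurs at most once. If it occurs before the last step, then $\Lambda_j>0$ at the end. Thus
$$
\sum_{i<N}\mathbb P_i(|\Lambda_j|\le\eta)\le\mathbb P_N(\Lambda_j>0)+O(R^{-\infty}).
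$$

If $S_j$ contains $Z$ bumps, then $d\mathbb P_i/d\mathbb P=(1+is)^Ze^{-\nu is|S_j|}$. Under each law, $|Z-\nu|S_j||\le|S_j|^{1/2}\log^2R$ with overwhelming probability. Since $Ns|S_j|^{1/2}\log^2R\le C$, the likelihood ratio then lies between two positive constants. Consequently
$$
N\,\mathbb P(|\Lambda_j|\le\eta)\le C\,\mathbb P(\Lambda_j>0)+O(R^{-\infty}).
$$
By Eq. (6), all $|\Lambda_j|$ exceed $\eta$ except with probability $C/N$.

Finally, any smooth partition $\sum\chi_l^2=1$ obeys the localization identity
$$
\langle v|K|v\rangle=\sum_l\langle\chi_lv|K|\chi_lv\rangle+\kappa\sum_l\|\chi_l'v\|^2 .
$$
A partition subordinate to the arcs $\mathcal I_j(\delta)$ gives $\mu\le\max_j\lambda_j^{\rm in}+C\kappa\delta^{-2}$. Note that $\kappa\delta^{-2}\asymp\eta R^{-\varepsilon}$. The maximizing $j$ thus has $\Lambda_j>-\eta$, hence $\Lambda_j>\eta$, and so $\lambda_j^{\rm out}<\mu-\eta$.

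Apply the identity again with two functions, one of which vanishes on $\mathcal I_j(3\delta)$ and equals 1 outside $\mathcal I_j(4\delta)$. This gives the claim. ∎

### B. Decoupling of the resonant set

Let $\Pi$ project onto $|L-m_*|\le M$. Put $Q=\Pi-P$ and $H_B=\Pi H_R\Pi$.

> **Lemma 3.** Let $\psi$ be a normalized eigenfunction of $H$ or $H_B$ whose eigenvalue satisfies $|e-E|\le R^{1/10}$. Then $\Pi\psi$ solves both eigenvalue equations up to negligible errors. Up to negligible terms, its profile $v$ satisfies
> $$\|Q\psi\|\lesssim\omega^{-1}\|v\|,\qquad|\langle v|K+E-e|v\rangle|\le CR^{-4/3}\|v\|^2 .$$
> Moreover, $H_B$ has an eigenvalue within $CR^{-4/3}$ of $e_*$.

*Proof.* By Eq. (3), the levels of $H_0$ with $M/2\le|m-m_*|\le2M$ are at least $cR^{1/5}$ away from $e-V_0$. Let $\Pi_1\le\Pi_2$ project onto nested shells in this range, with edges $cM$ apart. The eigenvalue equation and bandedness give
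$$
\|\Pi_1\psi\|\le CR^{-1/5}\|\Pi_1\tilde V\psi\|+O(R^{-\infty})\lesssim R^{-1/5}\|\Pi_2\psi\|+O(R^{-\infty}).
$$
Iterating any fixed number of times shows that $\psi$ is negligible where $|m-m_*|$ is within $M/4$ of $M$. Bandedness then makes $[\Pi,H_R]\psi$ negligible, which is the first claim.

Projecting the eigenvalue equation with $Q$ and using the gap $c\omega$ bounds $Q\psi$. Projecting it with $P$ and using Eq. (4) gives the bound on $v$.

For the last claim, let $v$ be the normalized top eigenvector of $K$. Since $|W^{(q)}|\lesssim R^q$, its equation gives $\|(-i\partial_\phi-m_*)^qv\|\lesssim R^q$ by induction. So $v$ is negligible outside $\mathcal R$. If $f$ is the corresponding state in the range of $P$, then
$$
f-[Q(H_0-E)Q]^{-1}Q\tilde Vf
$$
solves the eigenvalue equation of $H_B$ at $e_*$ with an error $O(R^{-4/3})$. ∎

Lemmas 2 and 3 prove part (iii). They also provide a normalized eigenvector $u$ of $H_B$, with eigenvalue $e=e_*+O(R^{-4/3})$, such that
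$$
\|(H-e)u\|=O(R^{-\infty}),\qquad \|(1-P)u\|\lesssim\omega^{-1},\qquad\int_{\mathcal I}|\langle\phi|u\rangle|^2\ge1-CR^{-\varepsilon}.\tag{7}
$$

### C. From the quasimode to eigenstates

The state $u$ could still be a superposition of unscarred eigenstates with almost equal energies. We exclude this by displacing the bumps.

> **Lemma 4.** With probability at least $1-R^{-1}$, all bumps with $|x_i|\le R$ and all pairs $k\ne l$ of eigenstates below $R^d$ satisfy
> $$|\langle\psi_k|\nabla g(\cdot-x_i)|\psi_l\rangle|^2\le R^{C}|E_k-E_l| .$$

*Proof.* Move one bump along a coordinate axis, with parameter $t\in[-R,R]$. The sum $\Sigma_k(t)=E_1+\dots+E_k$ is the minimum of the trace of $H(t)$ over $k$-dimensional subspaces. Each such trace has first and second derivatives bounded by $Ck$. Hence $\Sigma_k$ is $Ck$-Lipschitz, and $\Sigma_k-Ckt^2$ is concave.

For almost every $t$, all $\Sigma_k$ are differentiable. By degenerate perturbation theory, $\partial_tH$ is then a scalar on each eigenspace. This settles the case $E_k=E_l$.

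Where $E_k<E_{k+1}$, second-order perturbation theory gives
$$
\Sigma_k''=O(k)-2\Xi_k,\qquad\Xi_k=\sum_{l\le k<l'}\frac{|\langle\psi_l|\partial_tH|\psi_{l'}\rangle|^2}{E_{l'}-E_l}.
$$
Put $\Xi_k=0$ elsewhere. Concavity and the Lipschitz bound give $\int\Xi_k\,dt\le CkR$.

Sum $\Xi_k$ over $k\le Ch^{-2}$, both axes and all bumps in $|x|\le R$. By the Mecke formula [20], the expectation of this sum is at most a power of $R$. Every pair with distinct energies occurs in some $\Xi_k$, so Markov's inequality finishes the proof. ∎

Let $P_\omega$ project onto $|H_0-E|\le\omega$.

> **Lemma 5.** A normalized state in the range of $P_\omega$ has probability $O(1/R)$ in any unit disk centered in $|x|\le(1-c)R$.

*Proof.* Let $x=(x^1,x^2)$. Take $\zeta(x^1)$ bounded with bounded derivatives, with $\zeta'\ge0$, and with $\zeta'\ge1$ across the concentric disk of radius 2. Put $B=\zeta\partial_1+\zeta'/2$. Evaluating $\langle[H_0,B]\rangle$ gives
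$$
\int\zeta'|\partial_1\psi|^2=2\,{\rm Re}\langle(H_0-E)\psi|B\psi\rangle+\int\Big(\tfrac14\zeta'''+\tfrac12\zeta\,\partial_1|x|^d\Big)|\psi|^2=O(R^{d-1}).
$$
The same holds for $\partial_2$. For a cutoff $\theta\ge0$ that equals 1 on the unit disk and is supported in the larger one,
$$
\int\theta\,\big(E-\tfrac12|x|^d\big)|\psi|^2=\tfrac12\int\theta|\nabla\psi|^2+O(\omega)=O(R^{d-1}).
$$
On this disk $E-\frac12|x|^d\ge cR^d$. ∎

We now define a displacement that squeezes the bumps toward $\Gamma_{\phi_*}$. This smooth curve has finitely many self-crossings. They are transversal, because the two velocities at a crossing have opposite nonzero radial components and the same nonzero angular component.

Use arclength $s$, normal distance $z$ and unit normal $e_\perp$. Let $0\le\theta(s)\le1$ vanish within $(wR)^{1/2}$ of the crossings and equal 1 beyond twice that distance. Let $\beta$ be smooth and supported in $[-\frac12,\frac12]$, with $\beta'\le1$ everywhere and $\beta'=1$ on $[-\frac14,\frac14]$. Put
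$$
X=-w\,\theta(s)\,\beta(z/w)\,e_\perp,\qquad Y=\sum_iZ_{x_i},\qquad Z_y=X(y)\cdot\nabla_y\,g(\cdot-y).
$$
Integration by parts gives, for fixed $\phi_*$, the mean
$$
Y_0=-\nu\,g*\operatorname{div}X=V_0\big[\theta\,\beta'(z/w)+O(w/R+1/w)\big].
$$
If $\mathcal T$ is the tube of radius $w$ around the orbit, then
$$
Y_0/V_0\le\mathbf 1_{\mathcal T}+R^{-c},\qquad\overline{Y_0}(\phi)/V_0\ge1-R^{-c}\quad\text{for }\phi\in\mathcal I.\tag{8}
$$
The second bound uses $R\delta\ll w$.

We have $|Z_y|\le Cw\,\hat g_y$, where $\hat g_y$ is a wider Gaussian centered at $y$. Lemma 5 gives $\|P_\omega\hat g_yP_\omega\|\le C/R$ on the support of $X$. Writing $Z_y$ as $\hat g_y^{1/2}$ times a function bounded by $Cw$ times $\hat g_y^{1/2}$, we obtain
$$
\|P_\omega Z_yP_\omega\|\le Cw/R,\qquad(P_\omega Z_yP_\omega)^2\le Cw^2R^{-1}P_\omega\hat g_yP_\omega .
$$
Since $\int\hat g_y\,dy$ is a constant, Eq. (5) yields
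$$
\|P_\omega(Y-Y_0)P_\omega\|\lesssim wR^{-1/2}=R^{-1/6+2\varepsilon}.\tag{9}
$$
A union bound makes this valid for all the candidates $\phi_j$, and hence for the random $\phi_*$.

Equation (9) lets us replace $Y$ by $Y_0$, with an error $R^{-c}$, in the expectation value of $u$ and of every eigenstate with $|E_k-e|\le1$. Indeed, these states satisfy $\|(1-P_\omega)\psi\|\lesssim1/\omega$, while $\|Y\|\lesssim w$. In particular, Eqs. (7) and (8) and Lemma 1 give $\langle u|Y|u\rangle\ge V_0(1-R^{-c})$.

Fix a large $q$. By Eq. (7), $u=\sum c_k\psi_k+O(R^{-\infty})$, where the sum runs over $|E_k-e|\le R^{-q}$. By Lemma 4, the off-diagonal elements of $Y$ in this cluster contribute $O(R^{-1})$ to $\langle u|Y|u\rangle$ once $q$ is large enough. Therefore
$$
1-R^{-c}\le V_0^{-1}\sum_k|c_k|^2\langle\psi_k|Y|\psi_k\rangle\le\sum_k|c_k|^2\langle\psi_k|\mathbf 1_{\mathcal T}|\psi_k\rangle+R^{-c}.
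$$

Let $\mathcal S$ consist of the states in the cluster that have probability at least $1-R^{-c/2}$ in $\mathcal T$. Markov's inequality gives $\sum_{\mathcal S}|c_k|^2\ge1-2R^{-c/2}$, which proves (i). Finally,
$$
\sum_{k\in\mathcal S}\|P\psi_k\|^2\ge\sum_{k\in\mathcal S}|\langle Pu|\psi_k\rangle|^2,
$$
and Eq. (7) gives (ii), after reducing $c$. This proves Theorem 1. ∎

## IV. Antiscarring

We first show that stacks far narrower than $\hbar/T_{\min}$ are insensitive to the bump positions. We then remove the scars from such a stack.

### A. Stacking theorem

In this subsection $R$ is any large number, and no resonance is singled out. For a window of width $\Delta$ define
$$
G=1+\frac{|H_0-E|}{\Delta},\qquad\gamma=\Big(\frac{R^{-2/3}}{\Delta}\Big)^{3/4}.
$$

> **Theorem 2 (stacking).** Let $\mathcal K\subset(0,\ell_c)$ be a compact interval. With overwhelming probability, the following holds for all $R^{-2/3+\varepsilon}\le\Delta\le1$, all smooth $F$ supported in $[-2,2]$, and all normalized probes $f$ whose angular momenta satisfy $hm\in\mathcal K$:
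> $$\Big|\sum_kF\Big(\frac{E_k-E-V_0}{\Delta}\Big)|\langle f|\psi_k\rangle|^2-\sum_{n,m}F\Big(\frac{E_{nm}-E}{\Delta}\Big)|\langle f|n,m\rangle|^2\Big|\lesssim\gamma\,\langle f|G^{-1}|f\rangle+O(R^{-\infty}).$$
> The constants depend on $F$ only through bounds on its derivatives.

The second sum and the error bound are unchanged when $f$ is rotated or propagated with $H_0$. These two motions sweep out an invariant torus, so the stack is uniform on each torus to the stated accuracy. Time reversal covers negative angular momenta. Uniformity across different tori cannot be expected in windows much narrower than $\omega$, because of the gaps in Eq. (3).

*Proof.* Let $\Pi'$ project onto $hL\in\mathcal K'$, where $\mathcal K'\subset(0,\ell_c)$ is a compact interval with $\mathcal K$ in its interior. The main task is to show
$$
\|G^{-1/2}\Pi'\tilde V\Pi'G^{-1/2}\|\lesssim\gamma\Delta=R^{-1/2}\Delta^{1/4}\qquad\text{for }R^{-2/3}\le\Delta\le1 .\tag{10}
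$$
It suffices to treat dyadic values of $\Delta$. Outside the range of $P_\omega$ we have $G^{-1}\le\Delta/\omega$, so those blocks contribute $\lesssim(\Delta/\omega)^{1/2}\le\gamma\Delta$. We may therefore restrict to $P'=\Pi'P_\omega$. We label its basis states by $\alpha=(n,m)$; each $m$ occurs a bounded number of times.

*Step 1: counting levels.* Consider the levels with $|E_{nm}-E|\le\lambda$ and with $m$ in an interval of length $M'=2R\log R$. For $R^{-2}\le\lambda\le1$, Eq. (1) places these lattice points within $C\lambda/\omega$ of the curve $n+\frac12=\iota(hm)/h$, whose second derivative is $\asymp h$.

Any three of them span a triangle of area at most
$$
CM'(\lambda/\omega+hM'^2)\lesssim R^{-1/2}.
$$
A nondegenerate lattice triangle has area at least $\frac12$, so all the points are collinear. A line stays within $C\lambda/\omega$ of the curve on at most two intervals, each of length at most $C(\lambda/h\omega)^{1/2}=CR\sqrt\lambda$. Thus there are $\lesssim R\sqrt\lambda$ such levels.

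For $1\le\lambda\le\omega$ the same bound is trivial. Summing over dyadic $\lambda\ge\Delta$ gives
$$
\max_\alpha\sum_{\beta:\,|m_\beta-m_\alpha|\le R\log R}G_\beta^{-1}\lesssim R\sqrt\Delta .\tag{11}
$$

*Step 2: summing over bumps.* The operator to be estimated is $\sum_iB_{x_i}-\nu\int B_x\,dx$, where
$$
B_x=G^{-1/2}P'\,\chi\,g(\cdot-x)\,P'G^{-1/2}.
$$
Bumps with $|x|>4R$ contribute negligibly. For the others, the angular Fourier coefficients of the Gaussian on the support of $\chi$ are negligible beyond order $R\log R$. So only the entries with $|m_\alpha-m_\beta|\le R\log R$ matter. Positivity of $g$ gives
$$
|(B_x)_{\alpha\beta}|\le(G_\alpha G_\beta)^{-1/2}\big(q_\alpha(x)q_\beta(x)\big)^{1/2}.
$$
The Schur test with weights $G_\beta^{-1/2}$, together with Eqs. (2) and (11), yields
$$
\|B_x\|\lesssim R^{-3/2}\cdot R\sqrt\Delta\le\gamma\Delta .
$$

The positive matrix $\int B_x^2\,dx$ commutes with rotations. It is therefore block diagonal with blocks of bounded size, and its norm is at most a constant times its largest diagonal entry. By Eqs. (2) and (11) again,
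$$
\Big\|\int B_x^2\,dx\Big\|\lesssim R^{-2}\cdot R\sqrt\Delta=(\gamma\Delta)^2 .
$$
Equation (5) now proves Eq. (10).

*Step 3: comparing stacks.* On the range of $\Pi'$ put $A_0=(H_0-E)/\Delta$ and $A_1=A_0+\Pi'\tilde V\Pi'/\Delta$. Write $\|T\|_G=\|G^{1/2}TG^{1/2}\|$.

We have $\|(A_0-i)^{-1}\|_G\le\sqrt2$ and $\gamma\le R^{-3\varepsilon/4}$. Equation (10) and a Neumann series then give $\|(A_1-i)^{-1}\|_G\le2$. Applying the resolvent identity on both sides gives $\|(A_j-z)^{-1}\|_G\le C/|{\rm Im}\,z|$ for bounded $z$ and $j=0,1$. Hence
$$
\|(A_1-z)^{-1}-(A_0-z)^{-1}\|_G\lesssim\gamma\,|{\rm Im}\,z|^{-2}.
$$
The Helffer–Sjöstrand formula [14] expresses $F(A_j)$ as an integral of the resolvent against a compactly supported weight that is $O(|{\rm Im}\,z|^2)$. Thus $\|F(A_1)-F(A_0)\|_G\lesssim\gamma$. This is the asserted bound, with $\Pi'H_R\Pi'$ in place of $H$.

*Step 4: removing the projector.* By Duhamel's formula, the $q$-fold commutator of $L$ with $e^{-it\Pi'H_R\Pi'}$ has norm $\lesssim R^{2q}$ for $|t|\le R$. The edges of $\mathcal K'$ are $c/h\ge cR^{7/2}$ units of angular momentum away from the probe. So the evolved probe has negligible weight near those edges.

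By bandedness, its evolution agrees with that under $H_R$ up to a negligible error. Times $|t|>R$ contribute negligibly to the Fourier representation of the window, since $R\Delta\ge R^{1/3}$. Finally, $H_R$ may be replaced by $H$. ∎

### B. Antiscars

We return to the resonant set of Theorem 1. Fix a smooth $0\le F\le1$ that is supported in $[-1,1]$ and equals 1 on $[-\frac12,\frac12]$. Following Ref. [5], we split the stack into a scarred part and a remainder:
$$
\rho^{\rm scar}(\phi)=\sum_{k\in\mathcal S}|\langle\phi|\psi_k\rangle|^2,\qquad\rho^{\rm anti}(\phi)=\sum_{k\notin\mathcal S}F\Big(\frac{E_k-e_*}{\Delta}\Big)|\langle\phi|\psi_k\rangle|^2 .
$$
For $\Delta\ge R^{-1}$ the window equals 1 on $\mathcal S$, so $\rho=\rho^{\rm scar}+\rho^{\rm anti}$ is the full stack.

> **Theorem 3 (threshold and antiscar).** For large $J$, the following hold with probability at least $1-2R^{-\varepsilon/3}$.
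>
> (a) If $R^{-1}\le\Delta\le R^{-2/3-2\varepsilon}$, the stack is not uniform. Its total weight is at least $1-o(1)$, and all but a fraction $O(R^{-\varepsilon})$ of it lies in the shrinking arc $\mathcal I$.
>
> (b) If $R^{-2/3+\varepsilon}\le\Delta\le1$, there is a constant $\rho_0\asymp R\sqrt\Delta$ such that, for every $\phi$,
> $$\big|\rho^{\rm anti}(\phi)-\big(\rho_0-\rho^{\rm scar}(\phi)\big)\big|\lesssim\gamma\rho_0 .$$
>
> (c) If $R^{-2/3+5\varepsilon}\le\Delta\le1$, every arc $\mathcal J$ of the same length as $\mathcal I$ satisfies
> $$\int_{\mathcal J}(\rho_0-\rho^{\rm anti})=\int_{\mathcal J}\rho^{\rm scar}+o(1).$$
> On $\mathcal I$ this deficit is at least $1-o(1)$. On any such arc disjoint from $\mathcal I$, it is smaller by a factor tending to zero.

*Proof.* Part (a) follows by summing Theorem 1(iii) over the window and using Theorem 1(ii).

For (b), we first locate $e_*$. Apply Eq. (10) with $\Delta_1=R^{-2/3}\log^CR$ and $C$ large. On the resonant set it gives
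$$
\pm P\tilde VP\le\tfrac12\big(\Delta_1+|H_0-E|\big).
$$
There $H_0-E\le CR^{-2}$, so the top eigenvalue of $P(H_R-E-V_0)P$ is at most $\Delta_1$. Testing with the $m$ nearest to $m_*$ shows that it is at least $-\Delta_1$. The top eigenvector of $K$ is negligible outside $\mathcal R$, so Eq. (4) gives
$$
|e_*-E-V_0|\lesssim R^{-2/3}=o(\Delta).
$$

We may therefore apply Theorem 2 to a slightly shifted $F$ and to the probe $|\phi\rangle$, whose norm is polynomial in $R$. The clean sum is
$$
\rho_0=\frac b{2\pi}\sum_{(n,m)\in\mathcal R}F\Big(\frac{E_{nm}+V_0-e_*}{\Delta}\Big),
$$
which does not depend on $\phi$. By Eq. (3), both $\rho_0$ and $\langle\phi|G^{-1}|\phi\rangle$ are $\asymp R\sqrt\Delta$. This proves (b).

For (c), integrate (b) over the arc. The error is
$$
\lesssim\gamma\rho_0\delta\asymp R^{-1/6+\varepsilon}\Delta^{-1/4}\le R^{-\varepsilon/4}.
$$
Theorem 1(ii) and (iii) give the remaining statements. ∎

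Three consequences follow.

* **Contrast.** At $\Delta=R^{-2/3+5\varepsilon}$, the mean relative depth of the antiscar on $\mathcal I$ is at least $c/(\rho_0\delta)\asymp R^{-7\varepsilon/2}$. Since $\varepsilon$ is arbitrary, the contrast can be made to decay more slowly than any prescribed power of the energy.
* **Width.** Part (b) at $\Delta=R^{-2/3+\varepsilon}$ gives $\rho^{\rm scar}\le CR^{2/3+\varepsilon/2}$. Hence every arc of length $R^{-2/3-\varepsilon}$ carries vanishing scar weight. The angular width exponent $2/3$ in Theorem 1(iii) is therefore sharp as well.
* **Position space.** By Lemma 1, the resonant components $P\psi_k$ of the states outside $\mathcal S$ give an observable $U(x)$ the weighted total $\int\overline U\rho^{\rm anti}+o(1)$. Their spatial density thus carries the antiscar along $\Gamma_{\phi_*}$.

## V. Summary

For every well $|x|^d$ with $d\ge5$ and every resonance $a/b$, stacks become uniform in the orientation of the orbit at the window width $R^{-2/3+o(1)}$. For the $r^5$ well the results compare as follows.

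| | Ref. [5] | This work |
|---|---|---|
| Stacking window | $\hbar/T_{\min}\sim E^{3/10}$ | $E^{-2/15+o(1)}$, sharp |
| Sense of uniformity | whole energy shell, no error bound | each regular torus, with an error bound |
| Scars | numerical | exact eigenstates in a tube of width $E^{1/15+o(1)}$ |
| Antiscar | numerical | mirrors the scar, with an error below one state |

The results are asymptotic. At fixed bump parameters the high-energy limit is one of weak disorder, and we do not claim that it has been reached in the simulations of Ref. [5], where $R\approx4$. Theorem 2 excludes probes on the radial and circular orbits. Their thresholds, and the corresponding question for strongly chaotic and many-body systems, are not addressed here.
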